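\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tomega}{\widetilde\omega}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Symplectic cohomological rigidity]
{Symplectic cohomological rigidity via taming forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Pabiniak and Tolman on symplectic Bott
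manifolds with the rational cohomology ring of $(\CP^1)^n$: every isomorphism
between their integral cohomology rings that matches the symplectic classes
comes from a symplectomorphism. The proof keeps the symplectic form fixed and
deforms the complex structure in a smooth family given by one equation. It
needs only the theorems of Ehresmann and Moser and the projective bundle
formula. It also removes the hypothesis that the symplectic forms are
rational, and it applies to every symplectic form that tames the complex
structure.
\end{abstract}

\maketitle

\section{Introduction}

The integral cohomology ring rarely determines a manifold. A family whose
members it does determine up to diffeomorphism is called
{\bf cohomologically rigid}. Masuda and Suh \cite{MS} raised the question of
rigidity for compact smooth toric varieties. A negative answer in that
generality is announced in \cite{FGIL}, but there are large rigid subfamilies.

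One of them consists of the {\bf Bott manifolds} \cite{GK}. These are the
complex manifolds $M_n$ at the top of a tower
$$M_n \to M_{n-1} \to \dots \to M_0 = \{\mathrm{pt}\}$$
in which $M_k$ is the bundle of lines in a sum of two holomorphic line bundles
over $M_{k-1}$. A Bott manifold is {\bf $\Q$-trivial} if its rational
cohomology ring is isomorphic\footnote{Isomorphisms of cohomology rings are
understood to be graded, as those induced by maps are.} to that of
$(\CP^1)^n$. Masuda and Panov \cite{MP} showed that, among Bott manifolds,
the integral cohomology ring detects the diffeomorphism type of $(\CP^1)^n$.
Choi and Masuda \cite{CM} realized every isomorphism between the integral
cohomology rings of $\Q$-trivial Bott manifolds by a diffeomorphism, and Choi,
Hwang and Jang \cite{CHJ} later did so for all Bott manifolds.

In the symplectic version of the question, the invariant is the ring together
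with the class of the symplectic form, and one looks for a symplectomorphism.
McDuff \cite{McD} obtained early results for products of projective spaces.
Pabiniak and Tolman \cite{PT} considered {\bf symplectic Bott manifolds}, that
is, Bott manifolds with a K\"ahler form invariant under the compact torus, and
settled the $\Q$-trivial case for rational forms. For monotone symplectic Bott
manifolds, see Cho, Lee, Masuda and Park \cite{CLMP}.

In this paper we give a simpler proof of the main theorem of \cite{PT}. Call a
closed $2$-form $\omega$ on a complex manifold $(X,J)$ a {\bf taming form} if
$\omega(v,Jv) > 0$ for each nonzero tangent vector $v$. Taming forms are
symplectic, and K\"ahler forms are taming. We prove the following statement,
which is repeated below as Theorem~\ref{main}.

\begin{theorem-non}
Let $\omega$ and $\tomega$ be taming forms on $\Q$-trivial Bott manifolds $M$
and $\tM$. Every ring isomorphism $F \colon \hh^*(M;\Z) \to \hh^*(\tM;\Z)$
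whose real extension sends $[\omega]$ to $[\tomega]$ is induced by a
symplectomorphism $f \colon (\tM,\tomega) \to (M,\omega)$.
\end{theorem-non}

The case of rational invariant K\"ahler forms is \cite[Theorem 5.1]{PT}.
Rationality can now be dropped from its consequences as well. For example, for
$\lambda \in (\R \setminus \{0\})^n$ let $\omega_\lambda$ be the product form
on $(\CP^1)^n$ whose $i$th factor is the multiple of the Fubini--Study form
with area $\lambda_i$. The deduction in \cite[Corollary 1.1]{PT} gives the
following.

\begin{corollary}
If $(M,\omega)$ is a closed symplectic toric manifold, then every ring
isomorphism $F \colon \hh^*(M;\Z) \to \hh^*((\CP^1)^n;\Z)$ is induced by a
symplectomorphism $((\CP^1)^n,\omega_\lambda) \to (M,\omega)$ for some
$\lambda$.
\end{corollary}

\begin{proof}
By Delzant's theorem \cite{De}, $\omega$ is a K\"ahler form on a smooth
projective toric variety. Such a variety is a Bott manifold if it has the
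integral cohomology ring of one \cite[Theorem 5.5 and Corollary 3.5]{MP}.
As $[\omega]^n \neq 0$, we have $F([\omega]) = [\omega_\lambda]$ for some
$\lambda \in (\R \setminus \{0\})^n$. Conjugating the complex structure on the
factors with $\lambda_i < 0$ produces a Bott manifold on which
$\omega_\lambda$ is K\"ahler, so the theorem applies.
\end{proof}

Here is the idea of the proof. Like Pabiniak and Tolman, we bring each
manifold to a normal form by elementary moves and then compare normal forms.
Most of the work in \cite{PT} goes into realizing a move by a
symplectomorphism. This is done with Okounkov bodies, Anderson's toric
degenerations \cite{A} and a theorem of Harada and Kaveh \cite{HK}. It requires
matching the lattice points in all dilates of two polytopes, and tracking the
inequalities that define the K\"ahler cone.

We observe instead that the two Bott manifolds in a move are the special and
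the general fiber of the smooth family
$$z_\ell^p\, z_k' + w_\ell^q\, w_k' = t z_k .$$
A form that tames the special fiber also tames the nearby fibers. So the form
never has to be changed, and there is no need to construct a K\"ahler form on
the new manifold or to compute its class. On normal forms, $F$ is induced by a
biholomorphism, and one application of Moser's theorem ends the proof.

The ingredients have the following origins. Taming is Gromov's notion
\cite{Gr}, and its openness and convexity are standard; see \cite{LN} for a
recent use on complex surfaces. Obtaining symplectomorphisms from complex
deformations through the theorems of Ehresmann and Moser is also well
established; see, for instance, \cite{Ca}. Our family is a version of the
classical deformation of Hirzebruch surfaces \cite[Example 2.16]{Ko}. Laface
and Melo \cite{LM}, following Ilten and Vollmert \cite{IV}, describe trinomial
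families of this kind for all complete smooth toric varieties. The algebra of
square-zero classes and the normal form are due to Choi and Masuda \cite{CM}.
The choice of moves and the comparison of normal forms by means of $[\omega]$
come from \cite{PT}. Our contribution is to carry out the moves with smooth
families and taming forms. Everything that the main theorem needs from these
sources is proved below.

{\bf Organization.} Section~\ref{sec deformations} contains two general facts
about taming forms. Section~\ref{sec Bott} sets up coordinates on Bott
manifolds and describes their cohomology. The family above is built in
Section~\ref{sec construction}, and Section~\ref{sec proof} completes the
proof.

\section{Symplectomorphisms coming from complex deformations}
\label{sec deformations}

In this section we record how convexity and openness of the taming condition
produce symplectomorphisms.

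\begin{lemma}\label{convex}
If $\omega_0$ and $\omega_1$ are cohomologous taming forms on a compact
complex manifold, then $\psi^*\omega_1 = \omega_0$ for some diffeomorphism
$\psi$ isotopic to the identity.
\end{lemma}

\begin{proof}
The forms $(1-s)\omega_0 + s\omega_1$, for $s \in [0,1]$, are taming and hence
symplectic. By Moser's theorem \cite{Mo}, a smooth path of cohomologous
symplectic forms on a closed manifold is induced by an isotopy.
\end{proof}

\begin{lemma}\label{open}
Let $\pi \colon \fX \to \C$ be a proper holomorphic submersion with fibers
$X_t = \pi^{-1}(t)$. Suppose that $X_t$ is biholomorphic to a fixed manifold
$X'$ for all $t \neq 0$. Then for every taming form $\omega$ on $X_0$ there is
a taming form $\omega'$ on $X'$ such that $(X_0,\omega)$ and $(X',\omega')$
are symplectomorphic.
\end{lemma}

\begin{proof}
By Ehresmann's theorem \cite{E}, a proper submersion is a locally trivial
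smooth fiber bundle. Hence there are diffeomorphisms
$\phi_t \colon X_0 \to X_t$, depending smoothly on $t$ near $0$, with $\phi_0$
the identity. Let $J_t$ be the pullback under $\phi_t$ of the complex
structure of $X_t$. The function $\omega(v,J_0v)$ is positive on the unit
tangent bundle of $X_0$, for any metric, and this bundle is compact. So
$\omega(v,J_tv)$ is positive there for small $t$. For small $t \neq 0$, the
form $\omega' = (\phi_t^{-1})^*\omega$ is therefore a taming form on
$X_t \cong X'$.
\end{proof}

\section{Bott manifolds and taming forms}\label{sec Bott}

In this section we recall the description of Bott manifolds as quotients
\cite{GK}. We then prove two facts about their cohomology in degree two.

Write $[n] = \{1,\dots,n\}$ and $T = (\C^\times)^n$. For $u \in \Z^n$ and
$\tau \in T$, put $\tau^u = \prod_i \tau_i^{u_i}$. A function $s$ on a
$T$-space has {\bf weight} $u$ if $s(\tau \cdot x) = \tau^u s(x)$. Let
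$e_1,\dots,e_n$ be the standard basis of $\Z^n$, and let
$$E_k = e_k + \Z e_1 + \dots + \Z e_{k-1}.$$
Choosing one vector from each $E_k$ always gives a basis of $\Z^n$.

\begin{definition}
A {\bf weight system} $(a,b)$ consists of two vectors $a_k,b_k \in E_k$ for
each $k \in [n]$. It defines the quotient
$$M(a,b) = (\C^2 \setminus \{0\})^n / T,$$
where the coordinates $z_k$ and $w_k$ on the $k$th factor have weights $a_k$
and $b_k$. We set
$$\alpha_k = a_k - b_k \quad\text{and}\quad y_k = \tfrac12 (a_k + b_k).$$
\end{definition}

Each $u \in \Z^n$ gives a line bundle $L_u$ on $M = M(a,b)$, whose sections
are the functions of weight $u$. Let $M_k$ be the quotient formed in the same
way from the first $k$ pairs of weights. Dividing first by
$\tau_1,\dots,\tau_{k-1}$ and then by $\tau_k$ shows that
\begin{equation}\label{tower}
M_k = \PP(L_{a_k - e_k} \oplus L_{b_k - e_k}) \to M_{k-1},
\qquad L_{e_k} = \mathcal{O}(1).
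\end{equation}
Thus $M$ is a Bott manifold, and the quotient map is a holomorphic principal
$T$-bundle.

The projective bundle formula for $P = \PP(L \oplus L') \to B$ says that
$\Pic P = \Pic B \oplus \Z\,\mathcal{O}(1)$, and that $\hh^*(P;\Z)$ is free
over $\hh^*(B;\Z)$ on $1$ and $\xi = c_1(\mathcal{O}(1))$, with
$(\xi + c_1(L))(\xi + c_1(L')) = 0$. By the first part and induction, every
holomorphic line bundle on $M_k$ is some $L_u$. Hence every Bott manifold is
biholomorphic to some $M(a,b)$. By the second part, $u \mapsto c_1(L_u)$
identifies $\Z^n$ with $\hh^2(M;\Z)$, and
\begin{equation}\label{ring}
\hh^*(M;\Z) = \Z[e_1,\dots,e_n]/(a_1b_1,\dots,a_nb_n).
\end{equation}
Moreover, $\hh^*(M_k;\Q)$ is a subring of $\hh^*(M;\Q)$, and it is free over
$\hh^*(M_{k-1};\Q)$ on $1$ and $y_k$. The relation $a_kb_k = 0$ can be written
as $y_k^2 = \frac14 \alpha_k^2$, where $\alpha_k \in \hh^2(M_{k-1};\Z)$.

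\begin{lemma}\label{positive}
If $\omega$ is a taming form on $M(a,b)$, then
$[\omega] = \sum_k \lambda_k a_k$ with $\lambda_k > 0$ for all $k$.
\end{lemma}

\begin{proof}
The $a_k$ form a basis, so only the signs are in question. Let $C_k$ be the
compact complex curve defined by $w_j = 0$ for all $j \neq k$. On $C_k$, the
section $z_j$ of $L_{a_j}$ has no zeros if $j \neq k$, and has one simple zero
if $j = k$. Therefore $\lambda_k = \int_{C_k} \omega$, which is positive
because $\omega$ is taming.
\end{proof}

The next lemma and its proof are due to Choi and Masuda \cite{CM}.

\begin{lemma}\label{square}
If $M = M(a,b)$ is $\Q$-trivial, then the classes in $\hh^2(M;\Q)$ with square
zero are exactly the multiples of $y_1,\dots,y_n$. Moreover, each nonzero
$\alpha_k$ equals $m y_\ell$ for some $\ell < k$, where $m \in \Z$ is the last
nonzero coordinate of $\alpha_k$.
\end{lemma}

\begin{proof}
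Any nonzero class in $\hh^2(M;\Q)$ can be written as $u = c y_k + v$ for some
$k$, with $c \neq 0$ and $v \in \hh^2(M_{k-1};\Q)$. Then
$$u^2 = 2cv\, y_k + \big(v^2 + \tfrac14 c^2 \alpha_k^2\big),$$
so $u^2 = 0$ forces $v = 0$. Thus every square-zero class lies on one of the
$n$ lines $\Q y_k$. By $\Q$-triviality these classes span $\hh^2(M;\Q)$, so all
$n$ lines occur. It follows that $\alpha_k^2 = 4y_k^2 = 0$, and so $\alpha_k$
is itself a multiple of some $y_\ell$. Finally, the last nonzero coordinate of
$y_\ell$ is the $\ell$th, and it equals $1$.
\end{proof}

\section{Constructing deformations between Bott manifolds}
\label{sec construction}

The aim of this section is to simplify a weight system without changing the
underlying symplectic manifold. We do not assume $\Q$-triviality here. The
following proposition takes the place of
\cite[Proposition 4.8 and Corollary 4.10]{PT}.

\begin{proposition}\label{move}
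Let $(a,b)$ be a weight system with $\alpha_k = p a_\ell + q b_\ell$ for some
$\ell < k$ and some integers $p,q \geq 1$. Define $(a',b')$ by
$$a_k' = b_k + q b_\ell, \qquad b_k' = b_k + p a_\ell,$$
leaving all other weights unchanged. Then for every taming form $\omega$ on
$M(a,b)$ there is a taming form $\omega'$ on $M(a',b')$ such that
$(M(a,b),\omega)$ and $(M(a',b'),\omega')$ are symplectomorphic.
\end{proposition}

\begin{proof}
Since $\ell < k$, both $a_k'$ and $b_k'$ lie in $E_k$. In the definition of
$M(a,b)$, replace the $k$th factor by $\C^3 \setminus \{0\}$, with coordinates
$z_k, z_k', w_k'$ of weights $a_k, a_k', b_k'$. As in \eqref{tower}, the
quotient $Y$ is a tower of projective bundles, now with $\CP^2$ as the $k$th
fiber. In particular, $Y$ is a compact complex manifold.

All three terms of the equation
\begin{equation}\label{family}
z_\ell^p\, z_k' + w_\ell^q\, w_k' = t z_k
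\end{equation}
have weight $a_k$, so it defines a closed subset $\fX \subset Y \times \C$,
where $t$ is the coordinate on $\C$. Since $(z_\ell,w_\ell) \neq (0,0)$, we can
solve \eqref{family} near any point for $z_k'$ or for $w_k'$ in terms of the
other variables, including $t$. Hence $\fX$ is a complex manifold and
$t \colon \fX \to \C$ is a submersion. It is proper because $Y$ is compact.

If $t \neq 0$, then \eqref{family} determines $z_k$, and the condition
$(z_k,z_k',w_k') \neq 0$ becomes $(z_k',w_k') \neq 0$. So the fiber over $t$ is
$M(a',b')$.

If $t = 0$, then \eqref{family} says that
$$(z_k',w_k') = w_k \cdot (w_\ell^q, -z_\ell^p)$$
for a unique $w_k \in \C$. Locally $w_k$ equals $z_k'/w_\ell^q$ or
$-w_k'/z_\ell^p$, so it is holomorphic of weight $b_k$. The condition
$(z_k,z_k',w_k') \neq 0$ becomes $(z_k,w_k) \neq 0$. So the fiber over $0$ is
$M(a,b)$, and Lemma~\ref{open} applies.
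\end{proof}

\begin{example}
If $n = 2$, then $a_1 = b_1 = e_1$, and \eqref{family} is the classical
deformation of the Hirzebruch surface $\Sigma_{p+q}$ to $\Sigma_{|p-q|}$.
\end{example}

\begin{definition}\label{def reduced}
A weight system is {\bf reduced} if, for each $k$ with $\alpha_k \neq 0$,
\begin{enumerate}
\item[(i)] the last nonzero coordinate of $\alpha_k$ is positive, and
\item[(ii)] $\alpha_k \neq p a_\ell + q b_\ell$ for all $\ell < k$ and all
integers $p,q \geq 1$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{reduce}
A Bott manifold with a taming form is symplectomorphic to $(M(a,b),\omega)$
for some reduced weight system $(a,b)$ and some taming form $\omega$.
\end{corollary}

\begin{proof}
For a weight system, list the absolute values of the coordinates of
$\alpha_1,\dots,\alpha_n$, reading each vector from its last coordinate to its
first. These lists lie in $\Z_{\geq 0}^{n^2}$, which is well ordered
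lexicographically. Among all pairs $(M(a,b),\omega)$ with $\omega$ taming that
are symplectomorphic to the given manifold, choose one with the least list.

Exchanging $a_k$ and $b_k$ negates $\alpha_k$ and changes neither the complex
manifold nor the list, so we may assume (i). Suppose that
$\alpha_k = p a_\ell + q b_\ell$ violates (ii). Proposition~\ref{move} replaces
$\alpha_k$ by $q b_\ell - p a_\ell$ and fixes every other $\alpha_j$. The
coordinates of $\alpha_k$ after the $\ell$th remain zero, and the $\ell$th
changes from $p+q$ to $q-p$. Since $|q-p| < p+q$, this contradicts minimality.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

In this section we determine the reduced weight systems of $\Q$-trivial Bott
manifolds and compare them. This proves the theorem, and also gives the
classification in Corollary~\ref{classification}.

\begin{theorem}\label{main}
Let $\omega$ and $\tomega$ be taming forms on $\Q$-trivial Bott manifolds $M$
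and $\tM$. Every ring isomorphism $F \colon \hh^*(M;\Z) \to \hh^*(\tM;\Z)$
whose real extension sends $[\omega]$ to $[\tomega]$ is induced by a
symplectomorphism $f \colon (\tM,\tomega) \to (M,\omega)$.
\end{theorem}

The first lemma recovers the normal form of \cite{CM}.

\begin{lemma}\label{normal}
If $(a,b)$ is reduced and $M(a,b)$ is $\Q$-trivial, then there is a map
$r \colon [n] \to [n]$ with $r \circ r = r$ such that
\begin{equation}\label{standard}
b_k = \begin{cases}
a_k & \text{if } r(k) = k, \\
a_k - a_{r(k)} & \text{if } r(k) \neq k.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha_k = 0$, put $r(k) = k$. Otherwise, Lemma~\ref{square} and condition
(i) give $\alpha_k = m y_\ell = \frac m2 a_\ell + \frac m2 b_\ell$, where
$\ell < k$ and $m > 0$ is a coordinate of $\alpha_k$. By (ii), $m$ is odd.
Since this applies to every index, no nonzero $\alpha_j$ lies in $2\Z^n$.

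On the other hand, $m\alpha_\ell = 2(\alpha_k - m b_\ell)$, so
$\alpha_\ell \in 2\Z^n$. Hence $\alpha_\ell = 0$, that is, $a_\ell = b_\ell$.
Now $\alpha_k = (m-1) a_\ell + b_\ell$, and (ii) forces $m = 1$. Thus
$\alpha_k = a_\ell$ and $r(\ell) = \ell$, and we put $r(k) = \ell$.
\end{proof}

The second lemma follows the argument of \cite[Lemma 5.2]{PT}. Objects
attached to $\tM$ are marked with a tilde.

\begin{lemma}\label{permutation}
In the situation of Theorem~\ref{main}, suppose that $M = M(a,b)$ and
$\tM = M(\tilde a,\tilde b)$ for reduced weight systems. Then there is a
permutation $\sigma$ of $[n]$ such that
$\sigma \circ r = \tilde r \circ \sigma$ and, for all $k$,
$$F(a_k) = \tilde a_{\sigma(k)} \quad\text{and}\quad
F(b_k) = \tilde b_{\sigma(k)}.$$
\end{lemma}

\begin{proof}
Both manifolds have the same complex dimension $n$, the rank of $\hh^2$. Put
$g_k = 2a_k - a_{r(k)}$. This class is primitive because the $a_j$ form a basis
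of $\Z^n$, and it equals $y_k$ or $2y_k$ by \eqref{standard}. By
Lemma~\ref{square}, the primitive square-zero classes in $\hh^2(M;\Z)$ are
therefore $\pm g_1,\dots,\pm g_n$. The same holds for $\tM$, so
$F(g_k) = \epsilon_k \tilde g_{\sigma(k)}$ for some permutation $\sigma$ and
signs $\epsilon_k$.

We have $a_k = \frac12 (g_k + g_{r(k)})$. So, with $\lambda_k > 0$ as in
Lemma~\ref{positive}, the expansion of $[\omega]$ in the real basis
$g_1,\dots,g_n$ is
\begin{equation}\label{eta}
[\omega] = \sum_k \eta_k g_k, \qquad
\eta_k = \tfrac12 \lambda_k + \tfrac12 \sum_{j \,:\, r(j) = k} \lambda_j > 0.
\end{equation}
The equation $F([\omega]) = [\tomega]$ says that
$\tilde\eta_{\sigma(k)} = \epsilon_k \eta_k$. By positivity, $\epsilon_k = 1$
and $\tilde\eta_{\sigma(k)} = \eta_k$ for all $k$.

Next, $g_k \equiv a_{r(k)} \pmod 2$, so $g_j \equiv g_k \pmod 2$ exactly when
$r(j) = r(k)$. Also, if $r(j) \neq j$, then $j$ is not a value of $r$, and
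\eqref{eta} gives $\eta_j = \frac12 \lambda_j < \eta_{r(j)}$. Thus $r(k)$ is
the unique index $j$ that maximizes $\eta_j$ subject to
$g_j \equiv g_k \pmod 2$. Since $F$ preserves congruences modulo $2$, we get
$\sigma \circ r = \tilde r \circ \sigma$. Now
$F(a_k) = \tilde a_{\sigma(k)}$ follows from $a_k = \frac12(g_k + g_{r(k)})$,
and $F(b_k) = \tilde b_{\sigma(k)}$ follows from \eqref{standard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may replace either manifold by a symplectomorphic one, provided that we
compose $F$ with the induced isomorphism; this preserves $\Q$-triviality. So,
by Corollary~\ref{reduce}, we may assume that $M = M(a,b)$ and
$\tM = M(\tilde a,\tilde b)$ for reduced weight systems.

Take $\sigma$ from Lemma~\ref{permutation}, and let $\rho$ be the automorphism
of $T$ defined by $\rho(\tau)^u = \tau^{F(u)}$ for all $u \in \Z^n$. Let $\Phi$
be the permutation of the factors of $(\C^2 \setminus \{0\})^n$ given by
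$$(z_k,w_k) = (\tilde z_{\sigma(k)}, \tilde w_{\sigma(k)}).$$
By the lemma, $\Phi(\tau \cdot x) = \rho(\tau) \cdot \Phi(x)$. Hence $\Phi$
descends to a biholomorphism $h \colon \tM \to M$ with
$h^*L_u \cong \widetilde L_{F(u)}$. So $h^* = F$ in degree two, and by
\eqref{ring} in all degrees.

The forms $h^*\omega$ and $\tomega$ are cohomologous taming forms on $\tM$.
Lemma~\ref{convex} gives a diffeomorphism $\psi$, isotopic to the identity,
with $\psi^*h^*\omega = \tomega$. Then $f = h \circ \psi$ is a
symplectomorphism, and $f^* = h^* = F$.
\end{proof}

We end by extending the classification in \cite[Corollary 5.7]{PT} from
rational to real symplectic classes.

\begin{corollary}\label{classification}
The symplectomorphism classes of $2n$-dimensional $\Q$-trivial Bott manifolds
with taming forms correspond bijectively to the pairs $(r,\lambda)$, taken up
to permutations of $[n]$, where $r \colon [n] \to [n]$ satisfies
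$r \circ r = r$ and $\lambda \in \R_{>0}^n$. Every class contains a symplectic
Bott manifold.
\end{corollary}

\begin{proof}
Corollary~\ref{reduce} and Lemmas~\ref{normal} and \ref{positive} attach a pair
$(r,\lambda)$ to each such manifold. By Lemma~\ref{permutation}, the pair
depends, up to permutation, only on the symplectomorphism class. If two pairs
differ by a permutation $\sigma$, then by \eqref{ring} and \eqref{standard} the
rule $a_k \mapsto \tilde a_{\sigma(k)}$ defines a ring isomorphism matching the
symplectic classes, and Theorem~\ref{main} gives a symplectomorphism.

To realize a given pair, renumber so that the fixed points of $r$ come first.
Put $a_k = e_k$ and define $b_k$ by \eqref{standard}. This weight system is
reduced, and $M(a,b)$ is $\Q$-trivial because $y_k^2 = 0$ for all $k$. Define
maps from $M(a,b)$ to $\CP^1$ or $\CP^2$ by
$$\varphi_k = \begin{cases}
[z_k : w_k] & \text{if } r(k) = k, \\
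[z_k : z_{r(k)} w_k : w_{r(k)} w_k] & \text{if } r(k) \neq k.
\end{cases}$$
The maps of the first kind exhibit $M(a,b)$ as a bundle over a product of
copies of $\CP^1$, and those of the second kind embed each fiber as a product
of lines. Together they give an embedding. Hence, if $\omega_{\mathrm{FS}}$
denotes the Fubini--Study form for which lines have area $1$, then
$\sum_k \lambda_k \varphi_k^* \omega_{\mathrm{FS}}$ is an invariant K\"ahler
form in the class $\sum_k \lambda_k a_k$.
\end{proof}

The sizes of the nonempty fibers of $r$ form a partition of $n$. This is the
invariant by which Choi and Masuda classify the underlying smooth manifolds
\cite[Theorem 4.1]{CM}.

\end{document}
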